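% Claude. Autonomous unpublished manuscript
\magnification=\magstep1
\baselineskip=14pt
\font\tiny=cmr8
\def\bdy{\partial}
\def\P{{\cal P}}
\def\A{{\cal A}}
\def\eps{\varepsilon}
\def\qed{\hfill\rlap{$\sqcup$}$\sqcap$}
\def\proof{\smallskip\noindent P{\tiny ROOF}. }
\def\ref#1{\par\noindent\rlap{#1}\hskip38pt\hangindent=38pt\hangafter=1}

\centerline{\bf Pants Decompositions and Loops at a Puncture}
\vskip .4truein

Any two ways of cutting a surface $\Sigma$ into pairs of pants are related by a sequence of moves, each exchanging one circle for another. This goes back to Hatcher and Thurston [HT]. Hatcher [H2] (see also [HLS]) went on to show that five kinds of relations among the moves imply all the rest, or equivalently that a certain 2-complex $\P(\Sigma)$ is simply connected. His proof studies generic two-parameter families of functions on $\Sigma$, and leads to sixteen configurations of three saddles. Closely related complexes have been treated by the same method [FG], by using presentations of mapping class groups [BP], and by a reduction [BK] to the simple connectivity of the cut system complex of [HT], of which Wajnryb [W] gave an elementary but long proof. This note gives a short proof of Hatcher's theorem that needs none of these tools.

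The idea is that a pants decomposition of a punctured surface determines a simple loop based at a chosen puncture. Such loops form a complex which a one-paragraph surgery shows to be simply connected. Two or three disjoint loops almost always miss an essential circle, along which one can cut and apply induction. The exceptions come down to two configurations, and these are exactly the pentagon and the hexagon in Hatcher's list.

Several ingredients are borrowed. The complex of loops is one of Harer's arc complexes [Ha1, Ha2], and the surgery is Hatcher's [H1]. Passing from a system of arcs to the boundary of its neighborhood is the device used for the curve complex in [Ha2] and [HV]. The annulus around the puncture that defines our loop appears in [KLS], and our way of lifting paths is a variant of a criterion used in [BK] and [BP]. What appears to be new is the direct comparison of $\P(\Sigma)$ with the arc complex. No theorem of these papers is assumed. We use only the basic topology of surfaces, as in [FM]: in particular, isotopy classes of circles and arcs can be put in minimal position simultaneously, and a disjoint system of them is determined up to isotopy by the classes of its members.

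\medskip
We begin by recalling the complex. Let $\Sigma$ be a compact connected orientable surface with $\chi(\Sigma)<0$. It has {\it type\/} $(g,n)$ if its genus is $g$ and it has $n$ boundary circles. From now on we replace the boundary circles by punctures, which does not affect isotopy classes of circles. An embedded circle is {\it essential\/} if it bounds neither a disk nor a once-punctured disk. A {\it pants decomposition\/} is a maximal collection of disjoint, pairwise nonisotopic essential circles, taken up to isotopy. It has $3g-3+n$ circles, and its complementary components have type $(0,3)$.

Erasing a circle $\beta$ from a pants decomposition leaves one component $W$ of type $(1,1)$ or $(0,4)$. A {\it move\/} with {\it support\/} $W$ replaces $\beta$ by a circle of $W$ whose geometric intersection number with $\beta$ is one in the first case (an S-move) and two in the second (an A-move).

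\medskip
\noindent{\bf Definition.} The complex $\P(\Sigma)$ has a vertex for each pants decomposition, an edge for each pair of vertices related by a move, and a 2-cell for each of the cycles below. The first four take place in a component left by erasing one or two circles, and the other circles stay fixed.
{\parindent=32pt
\smallskip
\item{(3A)} Three circles in a component of type $(0,4)$, any two related by an A-move.
\smallskip
\item{(5A)} View a component of type $(0,5)$ as a sphere with its punctures on the equator. Each of the five equatorial segments between consecutive punctures is enclosed by a circle. The five disjoint pairs of these circles form a cycle of A-moves.
\smallskip
\item{(3S)} Three circles in a component of type $(1,1)$, any two related by an S-move.
\smallskip
\item{(6AS)} In a component of type $(1,2)$, let $\alpha_1,\alpha_3$ be disjoint nonisotopic circles, each meeting a circle $\alpha_2$ once. Let $\eps_3$ and $\eps_1$ bound neighborhoods of $\alpha_1\cup\alpha_2$ and $\alpha_2\cup\alpha_3$, and let $\eps_2$ be related to both by A-moves in the complement of $\alpha_2$. The cycle has successive vertices $\{\alpha_1,\alpha_3\}$, $\{\alpha_1,\eps_3\}$, $\{\alpha_2,\eps_3\}$, $\{\alpha_2,\eps_2\}$, $\{\alpha_2,\eps_1\}$, $\{\alpha_3,\eps_1\}$.
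\smallskip
\item{(C)} The square formed by two moves with disjoint supports.
\par}

\medskip
\noindent{\bf Theorem} (Hatcher). {\sl For every $\Sigma$, the complex $\P(\Sigma)$ is simply connected.}
\medskip
\noindent Here and below, ``simply connected'' includes being nonempty and connected.

\medskip
\noindent{\bf Example.} Let $\Sigma$ be the torus ${\bf R}^2/{\bf Z}^2$ punctured at $p=(0,0)$ and $q=(1/2,1/2)$. For signs $s,t=\pm1$, let $\mu_s$ be the circle $x=s/4$, let $\lambda_t$ be the circle $y=t/4$, and let $\eps(s,t)$ enclose the segment from $(0,0)$ to $(-s/2,-t/2)$. In the unit square, these are the four segments joining the corners to the center. The circle $\eps(s,t)$ misses $\mu_s$ and $\lambda_t$ and meets each of $\mu_{-s}$ and $\lambda_{-t}$ twice. So we have four edgepaths
$$w(s,t):\quad\{\mu_+,\mu_-\}\to\{\mu_s,\eps(s,t)\}\to\{\lambda_t,\eps(s,t)\}\to\{\lambda_+,\lambda_-\}.$$
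The paths $w(+,t)$ and $w(-,t)$ are the two halves of a cycle 6AS, with
$$(\alpha_1,\alpha_2,\alpha_3)=(\mu_+,\lambda_t,\mu_-),\qquad(\eps_1,\eps_2,\eps_3)=(\eps(-,t),\lambda_{-t},\eps(+,t)).$$
By symmetry, so are $w(s,+)$ and $w(s,-)$. Hence all four paths are homotopic in $\P(\Sigma)$.

\medskip
\noindent P{\tiny ROOF OF THE THEOREM}. We first treat surfaces with $n\ge1$, by induction on $3g-3+n$. Closed surfaces are deduced at the end.

If $M$ is a collection of disjoint essential circles, let $\P[M]$ be the subcomplex of $\P(\Sigma)$ spanned by the pants decompositions that contain all their isotopy classes. The induction hypothesis will be used in the following form.
\smallskip
\item{($*$)} If $M$ is nonempty, then $\P[M]$ is simply connected.
\smallskip\noindent
To see this, discard parallel copies in $M$ and let $\Sigma_i$ be the components of $\Sigma-M$. They are punctured surfaces with smaller values of $3g-3+n$, so the product of the complexes $\P(\Sigma_i)$ is simply connected. This product has the same 1-skeleton as $\P[M]$. Each of its 2-cells is a 2-cell of $\P[M]$, the product of two edges being a square C. This gives ($*$).

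\medskip
Fix a puncture $p$ and fill it in to obtain $\Sigma^+=\Sigma\cup\{p\}$. By a {\it loop\/} we shall always mean a simple closed curve in $\Sigma^+$ through $p$ that is nontrivial in $\pi_1(\Sigma^+,p)$. Loops are {\it disjoint\/} if they meet only at $p$. A {\it petal\/} is a loop bounding a once-punctured disk in $\Sigma^+$. Let $\A$ be the simplicial complex whose vertices are loops, up to isotopy fixing $p$, and whose simplices are the sets of vertices with disjoint representatives.

\medskip
\noindent{\bf Lemma 1.} {\sl The complex $\A$ is simply connected.}
\proof Fix an oriented loop $z$. Represent a closed edgepath by a cyclic sequence of loops $a_i$, consecutive ones disjoint, which cross $z$ transversely away from $p$ in finitely many points, all distinct. We allow consecutive loops to be isotopic. If there are any crossings, let $x$ be the first one along $z$, lying on $a_i$ say. The initial segment of $z$ from $p$ to $x$ forms a simple closed curve with each half of $a_i$. The product of these two curves in $\pi_1(\Sigma^+,p)$ is $a_i$, so one of them is nontrivial. Pushing it slightly to one side gives a loop $a_i'$ which is disjoint from $a_{i-1}$, $a_i$ and $a_{i+1}$ and crosses $z$ fewer times than $a_i$ does. Replacing $a_i$ by $a_i'$ is therefore a homotopy in $\A$. After finitely many steps the edgepath lies in the star of $z$, where it contracts. The same surgery joins any single vertex to $z$, so $\A$ is connected.\qed

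\medskip
Let $Q$ be a pants decomposition. The component of $\Sigma-Q$ having $p$ as a puncture becomes an open annulus in $\Sigma^+$. Its core, drawn through $p$, is a loop $\ell(Q)$.

This construction starts the induction. In type $(0,3)$ the complex $\P(\Sigma)$ is a point. In types $(1,1)$ and $(0,4)$ it is isomorphic to $\A$ by $\ell$. Indeed, in type $(1,1)$ both circles and loops are classified by their slopes, and two straight loops are disjoint exactly when the parallel circles meet once. In type $(0,4)$ every loop is a petal, and both circles and loops correspond to arcs from $p$ to another puncture. Two vertices are adjacent, in either complex, exactly when their arcs are disjoint and end at different punctures. The triangles of $\A$ are thus the cells 3S or 3A, and Lemma 1 applies.

\medskip
Assume from now on that $3g-3+n\ge2$. For a simplex $\sigma$ of $\A$, take a regular neighborhood in $\Sigma^+$ of the union of its loops, and let $\bdy\sigma$ consist of those boundary circles that are essential in $\Sigma$. Put $\P_\sigma=\P[\bdy\sigma]$. Note that $Q$ is a vertex of $\P_{\ell(Q)}$.

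The components of the complement of the loops of $\sigma$ will be called {\it regions}. We say that $\sigma$ {\it fills\/} if every region is a disk or a once-punctured disk. Since loops are nontrivial in $\Sigma^+$, this is the same as saying that $\bdy\sigma$ is empty. A face of a nonfilling simplex does not fill. Nested simplices have nested neighborhoods with disjoint boundaries, so ($*$) gives:
\smallskip
\item{($**$)} If $\sigma_1\subset\cdots\subset\sigma_k$ do not fill, then $\P_{\sigma_1}\cap\cdots\cap\P_{\sigma_k}$ is simply connected.
\smallskip

If $k$ loops fill and $u$ of the regions are unpunctured, then $\chi(\Sigma)=u-k$. Under our assumption $\chi(\Sigma)\le-2$, with equality only in type $(1,2)$. So a vertex never fills. If an edge fills, then $\Sigma$ has type $(1,2)$ and the only region is a once-punctured square, so we may identify the two loops with the coordinate axes in the Example. If a triangle fills, then either $\Sigma$ has type $(1,2)$, or it has type $(0,5)$ or $(1,3)$ and every region is punctured.

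\medskip
Next we lift paths from $\A$ to $\P(\Sigma)$. Let $\tau=\{a,b\}$ be an edge of $\A$. If $\tau$ does not fill, a {\it bridge\/} from $a$ to $b$ is any edgepath in $\P_\tau$ starting in $\P_a$ and ending in $\P_b$. If $\tau$ fills, then $\P_a$ and $\P_b$ are the vertices $\{\mu_+,\mu_-\}$ and $\{\lambda_+,\lambda_-\}$ of the Example, and the bridges are the four paths $w(s,t)$, one for each corner of the square. In both cases the reverse of a bridge is a bridge. A {\it lift\/} of an edgepath $a_0,\ldots,a_m$ in $\A$ consists of an edgepath in $\P_{a_0}$, then a bridge from $a_0$ to $a_1$, then an edgepath in $\P_{a_1}$, and so on, ending with an edgepath in $\P_{a_m}$.

\medskip
\noindent{\bf Lemma 2.} {\sl An edgepath $a_0,\ldots,a_m$ in $\A$ has a lift with any prescribed end vertices in $\P_{a_0}$ and $\P_{a_m}$, and this lift is unique up to homotopy in $\P(\Sigma)$ fixing its ends. Conversely, if $Q_0,\ldots,Q_r$ is an edgepath in $\P(\Sigma)$, then the sequence $\ell(Q_0),\ldots,\ell(Q_r)$, with consecutive repetitions deleted, is an edgepath in $\A$ of which it is a lift.}
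\proof Let $\tau=\{a,b\}$ be a nonfilling edge. By ($**$), the complex $\P_\tau$ is connected and meets $\P_a$ and $\P_b$, so there is a bridge. Given two bridges, join their initial points in $\P_a\cap\P_\tau$ and their final points in $\P_b\cap\P_\tau$. The resulting closed path contracts in $\P_\tau$. Thus one bridge can be exchanged for the other at the cost of changing the adjoining paths in $\P_a$ and $\P_b$. For a filling edge the four bridges are homotopic by the Example. Since each $\P_a$ is simply connected, the first assertion follows.

For the converse, consider one move $Q\to Q'$ with support $W$, and put $a=\ell(Q)$ and $b=\ell(Q')$. If $p$ is not a puncture of $W$, then $a=b$ and the edge lies in $\P_a$. Otherwise $W$ has type $(0,4)$, since a support of type $(1,1)$ would be all of $\Sigma$. As in the base case, $a$ and $b$ are then disjoint petals of $W$ around different punctures. The pair of pants $W\cup\{p\}$ is an open regular neighborhood of $a\cup b$. Hence $\bdy\{a,b\}$ consists of the circles bordering $W$. There is at least one of these, and they belong to both $Q$ and $Q'$, so the edge is a bridge from $a$ to $b$.\qed

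\medskip
Lemmas 1 and 2 show that $\P(\Sigma)$ is connected. A backtrack lifts to a bridge followed by its reverse, so lifting defines a homomorphism
$$\pi_1(\A^1,\ell(Q))\longrightarrow\pi_1(\P(\Sigma),Q),$$
where $\A^1$ is the 1-skeleton. It is onto by Lemma 2, and its domain is normally generated by the boundaries of triangles by Lemma 1. Call a triangle {\it good\/} if the closed lifts of its boundary are nullhomotopic. It remains to show that every triangle $\sigma=\{a,b,c\}$ is good. Observe that if three faces of a 3-simplex are good, then so is the fourth. We check three cases directly and use this observation for the rest.

\smallskip
\noindent(a) {\it The triangle does not fill.} By ($**$) we can choose the bridge for each edge $\tau$ of $\sigma$ inside $\P_\tau\cap\P_\sigma$, and join consecutive bridges inside $\P_a\cap\P_\sigma$, $\P_b\cap\P_\sigma$ and $\P_c\cap\P_\sigma$. This closed lift lies in $\P_\sigma$, where it contracts.

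\smallskip
\noindent(b) {\it The triangle fills, $c$ is a petal, and $\Sigma$ has type $(1,2)$.} Erasing $c$ merges the punctured region with a disk, so $\{a,b\}$ fills. The petal $c$ surrounds the segment from one corner of the square to $q$. The bridge $w(s,t)$ for this corner is a lift of the path $a,b$. On its four vertices $\ell$ takes the values $a,c,c,b$, so by Lemma 2 it is also a lift of the path $a,c,b$. Hence $\sigma$ is good.

\smallskip
In the next two cases $\sigma$ fills, $c$ is a petal, and $\Sigma$ has type $(0,5)$ or $(1,3)$. Let $R$ be the region adjoining $c$ on the outside. It is a once-punctured polygon, with at least two sides since $c$ alone does not fill.

\smallskip
\noindent(c) {\it The region $R$ has two sides, say $c$ and $b$.} There are two regions on one side of $b$ and at least one on the other, all punctured, so $\Sigma$ has type $(0,5)$. The loop $a$ separates the two punctures on the other side of $b$, so it too is a petal. We can therefore place the punctures on the equator in the order $p,1,2,3,4$ so that $c$ surrounds the segment $p1$, $a$ surrounds the segment $4p$, and $b$ is a great circle through $p$ separating $1,2$ from $3,4$. Name circles by the segments they enclose. On the cycle 5A
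$$\{p1,34\}\to\{12,34\}\to\{12,4p\}\to\{23,4p\}\to\{23,p1\}\to\{p1,34\}$$
the function $\ell$ takes the values $c,b,a,a,c,c$. By Lemma 2 this cycle is a lift of the boundary of $\sigma$, so $\sigma$ is good.

\smallskip
\noindent(d) {\it The region $R$ has $k\ge3$ sides.} Join the two ends of the side $c$ by a loop $d$ in $R$ which, together with $c$, bounds a once-punctured bigon. The rest of $R$ is an unpunctured $k$-gon, so $d$ is not isotopic to $a$, $b$ or $c$, and $\{a,b,c,d\}$ is a 3-simplex. Its face $\{a,b,d\}$ has a twice-punctured region and is good by (a). Each of $\{a,c,d\}$ and $\{b,c,d\}$ is good by (a) or (c). Hence $\sigma$ is good.

\smallskip
\noindent(e) {\it The triangle fills and contains no petal.} Draw a petal $d$ in one of the punctured regions. The other three faces of $\{a,b,c,d\}$ contain a petal, so they are good by (a)--(d). Hence $\sigma$ is good.

\smallskip
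This completes the induction, and proves the theorem when $n\ge1$.

\medskip
Finally, let $\Sigma$ be closed, of genus $g\ge2$, and choose a point $p\in\Sigma$. Statement ($*$) holds for $\Sigma$, since its proof uses the theorem only for punctured surfaces. In a pants decomposition of $\Sigma-p$, two circles bound an annulus containing $p$. Forgetting $p$ and merging these two circles gives a pants decomposition of $\Sigma$. This operation $\varphi$ collapses a move to a vertex if $p$ is a puncture of its support, and takes every other move to a move. The vertices of a 2-cell of $\P(\Sigma-p)$ share all but at most two of their $3g-2\ge4$ circles, so $\varphi$ takes the boundary of the cell into some $\P[M]$ with $M$ nonempty. By ($*$), $\varphi$ extends to a map $\P(\Sigma-p)\to\P(\Sigma)$.

Every vertex and edge of $\P(\Sigma)$ is the image of a vertex or edge: move a circle that is not being changed onto $p$, and replace it by two parallel copies with $p$ between them. Moreover, two vertices with the same image are joined by edges that $\varphi$ collapses. Indeed, a pants decomposition $M$ of $\Sigma$, drawn so as to miss $p$, determines a connected subcomplex $\P[M]$ of $\P(\Sigma-p)$ all of whose vertices map to $M$, and every vertex lies in such a subcomplex. During a generic isotopy of $M$ in $\Sigma$, this subcomplex changes only at the finitely many moments when a circle passes across $p$. The subcomplexes just before and just after such a moment share a vertex, namely the one containing both positions of that circle.

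It follows that $\P(\Sigma)$ is connected and that each closed edgepath in it is, apart from pauses, the image of a closed edgepath in $\P(\Sigma-p)$. The latter complex is simply connected, and therefore so is $\P(\Sigma)$.\qed

\bigskip
\noindent{\bf References}
\medskip
\ref{[BK]}B. Bakalov and A. Kirillov, Jr., On the Lego--Teichm\"uller game, {\it Transform. Groups\/} {\bf 5} (2000), 207--244.

\ref{[BP]}S. Benvenuti and R. Piergallini, The complex of pant decompositions of a surface, {\it Topology Appl.} {\bf 156} (2008), 399--419.

\ref{[FM]}B. Farb and D. Margalit, {\it A Primer on Mapping Class Groups}, Princeton University Press, 2012.

\ref{[FG]}L. Funar and R. Gelca, On the groupoid of transformations of rigid structures on surfaces, {\it J. Math. Sci. Univ. Tokyo\/} {\bf 6} (1999), 599--646.

\ref{[Ha1]}J. Harer, Stability of the homology of the mapping class groups of orientable surfaces, {\it Ann. of Math.} {\bf 121} (1985), 215--249.

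\ref{[Ha2]}J. Harer, The virtual cohomological dimension of the mapping class group of an orientable surface, {\it Invent. Math.} {\bf 84} (1986), 157--176.

\ref{[H1]}A. Hatcher, On triangulations of surfaces, {\it Topology Appl.} {\bf 40} (1991), 189--194.

\ref{[H2]}A. Hatcher, Pants decompositions of surfaces, arXiv:math/9906084 (1999).

\ref{[HLS]}A. Hatcher, P. Lochak and L. Schneps, On the Teichm\"uller tower of mapping class groups, {\it J. Reine Angew. Math.} {\bf 521} (2000), 1--24.

\ref{[HT]}A. Hatcher and W. Thurston, A presentation for the mapping class group of a closed orientable surface, {\it Topology\/} {\bf 19} (1980), 221--237.

\ref{[HV]}A. Hatcher and K. Vogtmann, Tethers and homology stability for surfaces, {\it Algebr. Geom. Topol.} {\bf 17} (2017), 1871--1916.

\ref{[KLS]}A. Kent, C. Leininger and S. Schleimer, Trees and mapping class groups, {\it J. Reine Angew. Math.} {\bf 637} (2009), 1--21; arXiv:math/0611241.

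\ref{[W]}B. Wajnryb, An elementary approach to the mapping class group of a surface, {\it Geom. Topol.} {\bf 3} (1999), 405--466.

\end
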